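\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\begin{document}
\title{Isolation of stars in connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a positive integer $k$ and an $n$-vertex graph $G$, let $\iota_k(G)$ be the least number of vertices whose closed neighbourhoods together meet every copy of the star $K_{1,k}$ in $G$. Caro and Hansberg showed that $\iota_k(G) \leq \frac{n}{k+1}$. Borg raised the problem of finding the best constant for large connected graphs, and showed that it lies between $\frac{1}{k+3/2}$ and $\frac{1}{k+1}$. We prove that if $k \geq 2$ and $G$ is connected, then $\iota_k(G) \leq \frac{n}{k+1+1/33}$ unless $n$ is $k+1$ or $2k+2$. Hence, the Caro--Hansberg constant is not asymptotically optimal for connected graphs, and it exceeds the optimal one by $\Theta(k^{-2})$. The same holds for the distance-$2$ domination number of connected graphs of minimum degree at least $k$. For $k \geq 3$, the exact constant remains open.
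\end{abstract}

\section{Introduction}
All graphs in this paper are finite and simple. For a non-negative integer $n$, we write $[n]$ for the set of positive integers not exceeding $n$. The vertex set of a graph $G$ is $V(G)$. For $v \in V(G)$, the degree of $v$ is $d_G(v)$, and $N_G[v]$ is the set consisting of $v$ and its neighbours. For $S \subseteq V(G)$, we put $N_G[S] = \bigcup_{v \in S} N_G[v]$, and we write $G-S$ for the subgraph of $G$ induced by $V(G) \setminus S$. The subscript is dropped when the graph is the one called $G$. A \emph{$k$-star} is a copy of $K_{1,k}$, and its \emph{centre} is a vertex that is joined in it to the other $k$ vertices. We use the same letter for a $k$-star and its vertex set, so disjoint stars are stars with no common vertex.

Let $F$ be a graph. A set $D \subseteq V(G)$ is \emph{$F$-isolating} if no subgraph of $G - N[D]$ is a copy of $F$, and $\iota(G,F)$ is the minimum size of such a set. This notion is due to Caro and Hansberg \cite{CH}; for $F = K_1$ it is ordinary domination. Borg, Fenech and Kaemawichanurat \cite{BFK} found the sharp bound on $\iota(G,K_k)$ for connected graphs. We consider stars instead of cliques, and write $\iota_k(G)$ for $\iota(G,K_{1,k})$. Thus, $\iota_k(G)$ is the size of a smallest set $D$ such that every vertex of $G-N[D]$ has degree less than $k$ in that graph. Let
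\[ c_k = \limsup_{n \rightarrow \infty} \, \max \left\{ \frac{\iota_k(G)}{n} \colon G \mbox{ is a connected $n$-vertex graph} \right\}. \]

Caro and Hansberg \cite{CH} proved that $\iota_k(G) \leq \frac{n}{k+1}$ for every $n$-vertex graph $G$, with equality for a disjoint union of $k$-stars. It is known that $c_1 = \frac{1}{3}$ \cite{CH, Z} and $c_2 = \frac{2}{7}$ \cite{B1, ZW}. The work closest to ours is that of Borg \cite{B2}. He proved that, for $k \geq 2$ and $n \geq 1$, some connected $n$-vertex graph attains the bound $\frac{n}{k+1}$ if and only if $n \in \{k+1, 2k+2\}$. He also showed that $c_k \geq \frac{2}{2k+3}$, and he raised the problem of finding the best constant for connected graphs (see \cite[Section~1 and Problem~1]{B2}). His theorem gives $n - (k+1)\iota_k(G) \geq 1$ for large connected graphs, which leaves open the possibility that $c_k = \frac{1}{k+1}$. As far as we know, no upper bound on $c_k$ below $\frac{1}{k+1}$ has been obtained for any $k \geq 3$.

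We show that $n - (k+1)\iota_k(G)$ grows linearly with $\iota_k(G)$, at a rate that does not depend on $k$. The following result is proved in Section~\ref{Proofsection}.

\begin{theorem} \label{main}
If $k \geq 2$, $G$ is a connected $n$-vertex graph and $n \notin \{k+1, 2k+2\}$, then
\[ \iota_k(G) \leq \frac{n}{k+1+\frac{1}{33}}. \]
\end{theorem}

By Borg's theorem, neither of the two exceptional orders can be removed. The number $\frac{1}{33}$ cannot be replaced by one greater than $\frac{1}{2}$. We check this with a variant of the construction in \cite{B2} that also has large minimum degree.

Let $\gamma_2(G)$ be the \emph{distance-$2$ domination number} of $G$, that is, the size of a smallest set $D$ such that each vertex of $G$ is at distance at most $2$ from a member of $D$. If a vertex $w$ is not within distance $2$ of $D$, then $N[w] \cap N[D] = \emptyset$. Therefore,
\begin{equation} \gamma_2(G) \leq \iota_k(G) \quad \mbox{if $G$ has minimum degree at least $k$.} \label{dist}
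\end{equation}

For $q \geq k \geq 3$, let $W$ be the graph whose vertex set is the disjoint union of sets $V_0, \dots, V_5$ (with indices modulo $6$), where $|V_0| = |V_3| = k-1$, the other four sets are singletons, and two distinct vertices are adjacent exactly when they lie in the same set or in consecutive sets. Then, $W$ is $k$-regular and has $2k+2$ vertices. Take a complete graph on $[q]$ and disjoint copies $W_1, \dots, W_q$ of $W$, and join each $i \in [q]$ to one vertex $y_i$ in the set $V_0$ of $W_i$. The resulting graph $B_{q,k}$ is connected, has $q(2k+3)$ vertices, and has minimum degree $k$.

Let $U_i = V(W_i) \cup \{i\}$. A vertex of $W_i$ other than $y_i$ is at distance at least $3$ from every vertex outside $U_i$. Moreover, each vertex of $U_i$ is at distance at least $3$ from some vertex of $W_i$ other than $y_i$, because $|V_0| \geq 2$. Thus, a distance-$2$ dominating set has at least two vertices in each $U_i$. On the other hand, $U_i$ is dominated by $y_i$ and a vertex in the set $V_3$ of $W_i$. By (\ref{dist}),
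\begin{equation} \gamma_2(B_{q,k}) = \iota_k(B_{q,k}) = 2q. \label{lower}
\end{equation}

Let $c_k'$ be defined as $c_k$ is, but with $\gamma_2$ in place of $\iota_k$, and with the maximum taken over connected graphs of minimum degree at least $k$. Upper bounds on distance domination numbers in terms of degrees were obtained in \cite{DE, HL}; for $k$-regular graphs, the bound on $\gamma_2$ given by Henning and Lichiardopol \cite{HL} is again $\frac{n}{k+1}$.

\begin{cor} \label{constants}
For any $k \geq 3$,
\[ \frac{1}{k+1+\frac{1}{2}} \leq c_k' \leq c_k \leq \frac{1}{k+1+\frac{1}{33}}. \]
In particular, $\frac{1}{k+1} - c_k$ and $\frac{1}{k+1} - c_k'$ are both $\Theta(k^{-2})$.
\end{cor}
\textbf{Proof.} The three inequalities follow from (\ref{lower}), (\ref{dist}) and Theorem~\ref{main}, respectively. For the last statement, note that $\frac{1}{k+1} - \frac{1}{k+1+\theta} = \frac{\theta}{(k+1)(k+1+\theta)}$.~\hfill{$\Box$}
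\\

Corollary~\ref{constants} determines the effect of connectedness up to an absolute constant factor. It falls short of a complete solution of Borg's problem: we expect that $c_k = \frac{2}{2k+3}$, but we do not prove this for any $k \geq 3$.

Our starting point is the key idea of \cite{BFK}. There, an exceptional component that is left after a closed neighbourhood has been deleted is handled through an edge $xy$ linking it to the rest of the graph. The end $y$ that lies in the component is selected, so that $x$ is dominated at no extra cost. For a clique, $y$ dominates the whole component, and induction applies. For a star it need not, and the vertices that it misses can become leaves of new stars. In Lemma~\ref{link}, we overcome this by making the selection in many stars at once. The rest of the proof is an exchange argument that produces the stars to which the lemma is applied. Borg \cite{B2} used a partition into three stars to treat the case $n = 3(k+1)$, and Claim~\ref{clean} deals with a configuration of the same kind.

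\section{Proof of Theorem~\ref{main}} \label{Proofsection}

Throughout this section, $k \geq 2$ is fixed, $p = k+1$, and a \emph{star} is a $k$-star. We need two lemmas. The first is standard; part (a) is a form of the deletion lemma of \cite{BFK}, and part (b) gives the Caro--Hansberg bound.

\begin{lemma} \label{basic}
Let $G$ be a graph and let $D \subseteq V(G)$. \\
(a) If $Y \subseteq N[D]$, then $\iota_k(G-Y) \geq \iota_k(G) - |D|$. \\
(b) The graph $G - N[D]$ contains at least $\iota_k(G) - |D|$ pairwise disjoint stars. In particular, $p \, \iota_k(G) \leq |V(G)|$.
\end{lemma}
\textbf{Proof.} Every star of $G$ either meets $Y$ or lies in $G-Y$. Thus, adding $D$ to a $K_{1,k}$-isolating set of $G-Y$ gives one of $G$, and (a) follows. The centres of a maximal family of pairwise disjoint stars of $G-N[D]$ form a $K_{1,k}$-isolating set of $G-N[D]$, so (b) follows from (a).~\hfill{$\Box$}

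\begin{lemma} \label{link}
If $S_1, \dots, S_c$ are stars of an $n$-vertex graph $G$, the sets $N[S_1], \dots, N[S_c]$ are pairwise disjoint, and $N[S_i] \neq S_i$ for each $i \in [c]$, then
\[ k \, \iota_k(G) + 2c \leq n. \]
\end{lemma}
\textbf{Proof.} Let $m = \iota_k(G)$. We use induction on $c$. The case $c = 0$ is given by Lemma~\ref{basic}(b). Suppose $c \geq 1$. If $m \leq c$, then $n \geq \sum_{i=1}^c |N[S_i]| \geq (k+2)c \geq km + 2c$, so we may assume that $m > c$.

Suppose that $d(w) \geq k+1$ for some $w \in S_i$. Since $N[w] \subseteq N[S_i]$, the other $c-1$ stars have the same closed neighbourhoods in $G-N[w]$ as in $G$. By Lemma~\ref{basic}(a) and the induction hypothesis, $k(m-1) + 2(c-1) \leq n - (k+2)$, which is the required inequality.

Now suppose that every vertex of $S_1 \cup \dots \cup S_c$ has degree at most $k$. For $i \in [c]$, let $v_i$ be the centre of $S_i$, so that $N[v_i] = S_i$. Choose adjacent vertices $x_i \in N[S_i] \setminus S_i$ and $y_i \in S_i$. Call a subset $J$ of $[c]$ \emph{replaceable} if $G$ has pairwise disjoint stars $T_j$ ($j \in J$) such that, for each $j \in J$, the centre $z_j$ of $T_j$ is in $N[S_j] \setminus S_j$, and $x_i \notin T_j$ for each $i \in [c] \setminus J$. The empty set is replaceable. Let $J$ be a largest replaceable set, with stars $T_j$ and centres $z_j$ as above, and let $I = [c] \setminus J$. For $i \in I$ and $j \in J$, we have $z_j \notin N[S_i]$, so $T_j \cap S_i = \emptyset$.

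Let $D = \{z_j \colon j \in J\} \cup \{y_i \colon i \in I\}$. By Lemma~\ref{basic}(b), $G - N[D]$ contains pairwise disjoint stars $U_1, \dots, U_{m-c}$. These avoid $T_j$ for each $j \in J$, and they avoid $x_i$ and $v_i$ for each $i \in I$.

Suppose that one of them, $U$, meets $S_i$ for some $i \in I$. The centre $z$ of $U$ is then in $N[S_i]$. If $z \in S_i$, then $d(z) \leq k$ gives $U = N[z]$, and hence $v_i \in U$, a contradiction. Thus, $z \in N[S_i] \setminus S_i$. Taking $T_i = U$, we see that $J \cup \{i\}$ is replaceable, contrary to the choice of $J$.

Therefore, the $m$ stars $T_j$ ($j \in J$), $S_i$ ($i \in I$) and $U_1, \dots, U_{m-c}$ are pairwise disjoint. None of them contains a vertex $x_i$ with $i \in I$. If one of them contains a vertex $v_j$ with $j \in J$, then its centre is in $N[v_j] = S_j$. It is then one of $U_1, \dots, U_{m-c}$, and its centre determines $j$. Hence, at least $|J| - (m-c)$ of the vertices $v_j$ with $j \in J$ are in none of the $m$ stars. The vertices $x_i$ and $v_j$ are all distinct, so
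\[ n \geq pm + |I| + |J| - (m-c) = km + 2c, \]
as required.~\hfill{$\Box$}
\\
\\
\textbf{Proof of Theorem~\ref{main}.} Let $m = \iota_k(G)$ and $e = n - pm$. We have to show that $m \leq 33e$.

Starting from $G$, as long as the current graph has a vertex of degree at least $k+1$, select such a vertex and delete its closed neighbourhood in the current graph. Let $A$ be the set of selected vertices, let $G' = G - N[A]$, and let $n' = |V(G')|$. Every vertex of $G'$ has degree at most $k$ in $G'$, and
\begin{equation} n' \leq n - (p+1)|A|. \label{nprime}
\end{equation}
Let $M = \{w \in V(G') \colon d_{G'}(w) = k\}$, and let $S_w = N_{G'}[w]$ for each $w \in M$. The vertex sets of the stars of $G'$ are precisely the sets $S_w$. For $v, w \in M$, we have $v \in S_w$ if and only if $w \in S_v$. Closed neighbourhoods without a subscript are always taken in $G$.

We say that a set $D \subseteq V(G)$ \emph{reaches} a vertex $w \in M$ if $N[D] \cap S_w \neq \emptyset$, and that $D$ is a \emph{cover} if it reaches every vertex of $M$. If $D$ is a cover, then $A \cup D$ is a $K_{1,k}$-isolating set of $G$, so
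\begin{equation} m \leq |A| + |D|. \label{cover}
\end{equation}
A \emph{packing} is a set $Q \subseteq M$ such that the sets $S_v$ ($v \in Q$) are pairwise disjoint. If a packing $Q$ does not reach $w \in M$, then $Q \cup \{w\}$ is a larger packing. Thus, a maximal packing is a cover.

Call a pair $(X,P)$ \emph{admissible} if $X \subseteq V(G)$, $P$ is a packing, $X \cup P$ is a cover, and
\begin{equation} p(|P| + 2|X|) \leq n'. \label{adm}
\end{equation}
If $P$ is a maximal packing, then $(\emptyset, P)$ is admissible. Fix an admissible pair $(X,P)$ for which $|X| + |P|$ is minimum. This choice has the following two consequences, since in each case the contrary would give an admissible pair with a smaller sum.
\begin{enumerate}
\item[(P1)] If $Q$ is a packing of size $|P|-1$, then $X \cup Q$ is not a cover.
\item[(P2)] If $Q$ is a packing of size $|P|-2$ and $x \in V(G)$, then $X \cup \{x\} \cup Q$ is not a cover.
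\end{enumerate}
Let
\[ R = V(G') \setminus \bigcup_{v \in P} S_v, \quad r = |R| = n' - p|P|, \quad s = |A| + |X| + |P| - m. \]
By (\ref{cover}), $s \geq 0$. For each $w \in M \cap R$ that is not reached by $X$, choose a vertex $v \in P$ such that $\{v\}$ reaches $w$. Let $F$ be the set of chosen vertices. Then, $|F| \leq r$.

\begin{claim} \label{locate}
If $X \cup F \subseteq D \subseteq V(G)$, $w \in M$, and $D$ does not reach $w$, then $w \in S_v$ for some $v \in P$ such that $D \cap S_v = \emptyset$.
\end{claim}
\textbf{Proof.} Since $X \cup F$ reaches every vertex of $M \cap R$, we have $w \in S_v$ for some $v \in P$. Then, $v \in S_w$, so $v \notin N[D]$. As $S_v \subseteq N[v]$, it follows that $D \cap S_v = \emptyset$.~\hfill{$\Box$}
\\

Let $u$ and $v$ be distinct members of $P \setminus F$. The pair $\{u,v\}$ is \emph{near} if $N[S_u] \cap N[S_v] \neq \emptyset$. It is \emph{clean} if there exist $y, y' \in M$ such that $S_y$ and $S_{y'}$ partition $S_u \cup S_v$ and $S_y \notin \{S_u, S_v\}$. In this case, since all four sets have size $p$, each of $S_y$ and $S_{y'}$ meets both $S_u$ and $S_v$. A \emph{clean triple} is a $3$-element set that is the union of two clean pairs.

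\begin{claim} \label{clean}
There are at most $s$ pairwise disjoint clean triples.
\end{claim}
\textbf{Proof.} Consider a clean triple $\{u,v,w\}$ in which $\{u,v\}$ and $\{v,w\}$ are clean. Let $S_y, S_{y'}$ and $S_z, S_{z'}$ be the corresponding partitions of $S_u \cup S_v$ and $S_v \cup S_w$, respectively. Each of them splits $S_v$ into two non-empty parts. Hence, each of $S_y$ and $S_{y'}$ meets one of $S_z$ and $S_{z'}$, and vice versa. After interchanging $z$ and $z'$ if necessary, we can therefore choose $x \in S_y \cap S_z$ and $x' \in S_{y'} \cap S_{z'}$. We have $y, y', z, z' \in N[\{x,x'\}]$. If $h \in M \cap (S_u \cup S_v \cup S_w)$, then $S_h$ contains one of $y, y', z, z'$, so $\{x,x'\}$ reaches $h$.

Given $\tau$ pairwise disjoint clean triples, replace each of them in $P$ by its two vertices $x$ and $x'$, and add $X$ to the resulting set. We obtain a set $D$ with $X \cup F \subseteq D$ and $|D| \leq |X| + |P| - \tau$. By Claim~\ref{locate} and the previous paragraph, $D$ is a cover. By (\ref{cover}), $\tau \leq s$.~\hfill{$\Box$}

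\begin{claim} \label{dirty}
There are at most $2r$ pairwise disjoint pairs that are near and not clean.
\end{claim}
\textbf{Proof.} Let $\{u_1,v_1\}, \dots, \{u_\mu,v_\mu\}$ be such pairs. Starting with $Q_0 = P$, we construct packings $Q_1, \dots, Q_\mu$ of size $|P|$, where $Q_i$ is obtained from $Q_{i-1}$ by replacing $u_i$ and $v_i$ by vertices $u_i' \in S_{u_i}$ and $v_i' \in S_{v_i}$.

Suppose that $Q_{i-1}$ has been constructed, and let $Q_i^- = Q_{i-1} \setminus \{u_i,v_i\}$. This packing contains $F$, and it meets $S_w$ for each $w \in P \setminus \{u_i,v_i\}$. Let $x \in N[S_{u_i}] \cap N[S_{v_i}]$. By (P2), some $y \in M$ is not reached by $X \cup \{x\} \cup Q_i^-$. By Claim~\ref{locate}, $y$ lies in one of $S_{u_i}$ and $S_{v_i}$. Since $N[x]$ meets both of these sets and does not meet $S_y$, we have $S_y \notin \{S_{u_i}, S_{v_i}\}$. Now $Q_i^- \cup \{y\}$ is a packing of size $|P|-1$. By (P1), some $y' \in M$ is not reached by $X \cup Q_i^- \cup \{y\}$, and by Claim~\ref{locate}, $y'$ lies in the other of $S_{u_i}$ and $S_{v_i}$. We take $Q_i = Q_i^- \cup \{y,y'\}$, and name $y$ and $y'$ as $u_i'$ and $v_i'$ in the appropriate order.

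Since $\{u_i,v_i\}$ is not clean, $S_{u_i'} \cup S_{v_i'} \neq S_{u_i} \cup S_{v_i}$. Both sets have size $2p$, so there exists
\[ z_i \in (S_{u_i'} \cup S_{v_i'}) \setminus (S_{u_i} \cup S_{v_i}). \]
Let $Q = Q_\mu$ and $R' = V(G') \setminus \bigcup_{q \in Q} S_q$. Then, $|R'| = r$. As $Q$ is a packing, the vertices $z_1, \dots, z_\mu$ are distinct, so at most $r$ of them are in $R$. The sets $S_{u_i} \cup S_{v_i}$ ($i \in [\mu]$) are pairwise disjoint, so at most $r$ of them meet $R'$. It thus suffices to show that if $z_i \notin R$, then $S_{u_i} \cup S_{v_i}$ meets $R'$.

Suppose $z_i \notin R$. Then, $z_i \in S_w$ for some $w \in P \setminus \{u_i,v_i\}$. By symmetry, we may assume that $z_i \in S_{u_i'}$. Since $Q_i$ is a packing, $w \notin Q_i^-$, and hence $w \in \{u_j,v_j\}$ for some $j < i$. Let $w' \in \{u_j', v_j'\}$ be the vertex that replaced $w$. Both $w'$ and $u_i$ belong to the packing $Q_j$, so
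\begin{equation} S_{w'} \cap S_{u_i} = \emptyset. \label{order}
\end{equation}
Let $D = X \cup \{z_i\} \cup (Q \setminus \{u_i', w'\})$. By (P2), some $h \in M$ is not reached by $D$. The set $D$ contains $X \cup F$, and, as $z_i \in S_w$, it meets $S_v$ for each $v \in P \setminus \{u_i\}$. By Claim~\ref{locate}, $h \in S_{u_i}$. By (\ref{order}), $h \notin S_{w'}$. Since $u_i' \in N[z_i]$, we have $Q \setminus \{w'\} \subseteq N[D]$. Thus, for each $q \in Q \setminus \{w'\}$, we have $q \notin S_h$, and hence $h \notin S_q$. Therefore, $h \in R'$.~\hfill{$\Box$}
\\

Take a maximal family of pairwise disjoint clean triples, and a maximal family of pairwise disjoint pairs that are near and not clean. Let $P_0$ be the union of $F$ and the members of these two families, and let $P_1 = P \setminus P_0$. By Claims~\ref{clean} and \ref{dirty},
\begin{equation} |P_0| \leq r + 3s + 4r = 5r + 3s. \label{P0}
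\end{equation}
By the maximality of the two families, every near pair contained in $P_1$ is clean, and $P_1$ contains no clean triple. Hence, $P_1$ can be partitioned into sets $C_1, \dots, C_c$, each of size $1$ or $2$, such that no near pair has its members in two different sets $C_i$. Note that $c \geq |P_1|/2$.

Let $Z = V(G) \setminus \bigcup_{v \in P_1} S_v$. For $i \in [c]$, the set $Y_i = \bigcup_{v \in C_i} S_v$ has size $p$ or $2p$. Since $n \notin \{p, 2p\}$ and $G$ is connected, some edge of $G$ has exactly one end in $Y_i$. Its other end is not in a set $Y_j$ with $j \neq i$, as that would give a near pair meeting both $C_i$ and $C_j$. We can therefore choose $w_i \in C_i$ such that $N[S_{w_i}] \cap Z \neq \emptyset$.

Let $L = P_1 \setminus \{w_1, \dots, w_c\}$ and $H = G - \bigcup_{v \in L} S_v$. The stars $S_{w_1}, \dots, S_{w_c}$ lie in $H$ and have pairwise disjoint closed neighbourhoods. Each of them has a neighbour in $Z$, and $Z \subseteq V(H)$. By Lemma~\ref{basic}(a) and Lemma~\ref{link},
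\[ k(m - |L|) + 2c \leq k \, \iota_k(H) + 2c \leq n - p|L|. \]
Since $n - km = m + e$ and $|L| = |P_1| - c$, this gives $|P_1| + c \leq m + e$, and hence $3|P_1| \leq 2m + 2e$. Setting $t = m - |P_1|$, we obtain
\begin{equation} m \leq 3t + 2e. \label{mt}
\end{equation}

It remains to bound $t$. Let $f = e - |A| - ps$. By (\ref{nprime}) and the definition of $s$,
\[ r = n' - p|P| \leq n - (p+1)|A| - p(m + s - |A| - |X|) = f + p|X|. \]
By (\ref{adm}), $r \geq 2p|X|$. It follows that $0 \leq p|X| \leq f$ and $r \leq 2f$. Using (\ref{P0}) and $p \geq 3$, we get
\begin{align*}
t &= |A| + |X| + |P_0| - s \leq |A| + 2s + |X| + 5r \\
&\leq |A| + 2s + \left( 10 + \frac{1}{p} \right) f \leq \frac{31}{3} \left( |A| + ps + f \right) = \frac{31}{3} e.
\end{align*}
By (\ref{mt}), $m \leq 33e = 33(n - pm)$. Therefore, $m \leq \frac{n}{p + 1/33}$.~\hfill{$\Box$}

\end{document}
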